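\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}

\title{Conformal metrics on $\mathbb{R}^n$ with constant $Q$-curvature: the sharp range of volumes for a prescribed asymptotic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}
\maketitle

\begin{abstract}
A metric $e^{2u}|dx|^2$ on $\R^n$ with $Q$-curvature $(n-1)!$ and finite volume $V$ satisfies $u=-P+O(\log|x|)$ at infinity for some polynomial $P$. For $n\ge5$ every $V>0$ is known to occur if $P$ is left free. Here we prescribe $P$. When $P=a|x|^4-b|x|^2$ with $a,b>0$, the Pohozaev identity gives $V<(M+1)|S^n|$, where $M=b^2/4a$. We prove that for large $M$ every $V<(M+1-C/M)|S^n|$ occurs, and that the volumes fill the whole interval $(0,(M+1)|S^n|)$ if and only if $M$ is an integer. The same holds for large multiples of any radial polynomial satisfying a condition on its shape. Without that condition the Pohozaev bound is still sharp, but the set of volumes can be disconnected.
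\end{abstract}

\textsc{Keywords:} $Q$-curvature, Pohozaev identity, logarithmic Hardy-Littlewood-Sobolev inequality, conformal geometry.

\section{Introduction and statement of the main theorems}

This paper concerns the equation
\begin{equation}\label{eq0}
(-\Delta)^{n/2}u=(n-1)!\,e^{nu}\quad\text{in }\R^n
\end{equation}
and the values that can be taken by
\begin{equation}\label{area}
V:=\int_{\R^n}e^{nu}dx<\infty .
\end{equation}
For odd $n$ the operator is understood as in \cite{Hy3}. A solution defines a metric $e^{2u}|dx|^2$ with the same $Q$-curvature as the unit sphere $S^n$ and with volume $V$. Its structure is described by the following result.

\medskip
\noindent{\bf Theorem A (\cite{Lin}, \cite{mar1}, \cite{JMMX}, \cite{Hy3}).} {\it Let $n\ge3$. Every solution of \eqref{eq0}-\eqref{area} is smooth and has the form $u=v-P$, where $P$ is a polynomial of degree at most $n-1$ bounded from below and
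$$v(x)=\frac{2}{|S^n|}\int_{\R^n}\log\frac{1+|y|}{|x-y|}\,e^{nu(y)}dy=-\frac{2V}{|S^n|}\log|x|+o(\log|x|)\quad\text{as }|x|\to\infty.$$
Conversely, a smooth function of this form satisfying \eqref{area} solves \eqref{eq0}.}
\medskip

We call $P$, taken up to an additive constant, the \emph{polynomial part} of $u$, and we set
$$\V(P):=\Big\{\frac{V}{|S^n|}:\ \text{\eqref{eq0}-\eqref{area} has a solution with polynomial part }P\text{ and volume }V\Big\}.$$
In dimensions $3$ and $4$ one has $\V(P)\subset(0,1)$ for all non-constant $P$, see \cite{JMMX} and \cite{Lin}. Below the volume of the sphere, and following Chang and Chen \cite{CC}, it was shown that $P$ and $V$ can be chosen independently.

\medskip
\noindent{\bf Theorem B (\cite{WY}, \cite{HM}, \cite{Hy1}).} {\it If $n\ge3$, $\deg P\le n-1$ and $P(x)\to\infty$ as $|x|\to\infty$, then $(0,1)\subset\V(P)$.}
\medskip

Martinazzi \cite{mar2} discovered that on $\R^6$ every sufficiently large volume occurs. Huang and Ye \cite{HY} obtained all volumes for $n=6,10,14,\dots$, and Hyder treated the remaining dimensions.

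\medskip
\noindent{\bf Theorem C (A. Hyder \cite{Hy2}).} {\it For $n\ge5$ and $V>0$ there is a radial solution of \eqref{eq0}-\eqref{area} with polynomial part $a|x|^4-b|x|^2$, for some $a,b>0$.}
\medskip

In these three works the polynomial is an output of the construction. Whether $P$ can be prescribed together with a volume $V\ge|S^n|$ was asked in \cite{HM}. There is an obstruction. If $P$ is radial, non-constant and bounded from below, set
$$M(P):=\max_{\R^n}\,(-x\cdot\nabla P)\in[0,\infty).$$
The Pohozaev identity (see \cite{Xu}, \cite{Hy2} and Lemma \ref{poho} below) gives
\begin{equation}\label{bound}
\V(P)\subset(0,M(P)+1).
\end{equation}
For $M(P)=0$ this is an equality by Theorem B. We show that equality also holds for polynomials which carry arbitrarily large volumes.

\begin{trm}\label{trm1}
For every $n\ge5$ there are $M_0,C>0$ with the following property. Let $P=a|x|^4-b|x|^2$ with $a,b>0$, and assume that $M:=M(P)=\frac{b^2}{4a}\ge M_0$. Then
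$$\Big(0,M+1-\frac CM\Big)\subset\V(P)\subset(0,M+1).$$
Moreover $\V(P)=(0,M+1)$ if and only if $M$ is an integer.
\end{trm}

Thus every volume $V$ is attained with an explicit polynomial part, and for large $V$ the necessary condition $M>V/|S^n|-1$ is sufficient up to an error $O(1/V)$. In dimensions $5$ and $6$ the polynomials $a|x|^4-b|x|^2$ are the only radial ones with $M(P)>0$.

Theorem \ref{trm1} is a case of a more general result. We write $p(x)=p(|x|)$ for radial functions, and consider the condition
\begin{equation}\label{H}
\text{there is $R>0$ with }-Rp'(R)=M(p)\text{ and }p(r)>p(R)\text{ for }0\le r<R. \tag{H}
\end{equation}
It holds, for instance, whenever $p$ first decreases and then increases.

\begin{trm}\label{trm2}
Let $n\ge5$ and let $p$ be a radial polynomial of degree at most $n-1$, bounded from below, with $M(p)=1$. There are $M_0,C>0$, depending on $n$ and $p$, such that for $M\ge M_0$:
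\begin{itemize}
\item[(i)] $\lfloor M\rfloor+1\le\sup\V(Mp)\le M+1$, and $\sup\V(Mp)=M+1$ if and only if $M$ is an integer;
\item[(ii)] if \eqref{H} holds, then $\V(Mp)$ contains $(0,\lfloor M\rfloor+1)$ and $(0,M+1-C/M)$.
\end{itemize}
\end{trm}

One may hope that \eqref{H} is superfluous. It is not: the gap phenomenon considered in \cite{mar2}, which Theorem C excludes when $P$ is free, does occur when $P$ is fixed.

\begin{trm}\label{trm3}
Let $n\ge7$ and $p_A:=\frac14|x|^4-|x|^2+\frac A6\big(1+(|x|^2-1)^3\big)$, where $A=A(n)$ is sufficiently large. For all large integers $M$ we have $\sup\V(Mp_A)=M+1$, but
$$\V(Mp_A)\cap\Big[M+\frac78,\,M+1-\frac1{M^2}\Big]=\emptyset .$$
In particular $\V(Mp_A)$ is not connected.
\end{trm}

Radial solutions cannot approach the bound \eqref{bound} when $M(P)>0$ (Lemma \ref{quant}). To approach it we look for solutions concentrating at the vertices of a regular polygon with many sides, a configuration used by Wei and Yan \cite{WYan} for the scalar curvature equation. We minimize, under constraints, the free energy of the mean field approach to Liouville equations (see \cite{Kie}). Then we show that the constraints are not active, in the spirit of the penalization method of \cite{dPF}. The main new tool is a sharp logarithmic Hardy-Littlewood-Sobolev inequality with a remainder on $\R^{n-1}\times S^1$ (Lemma \ref{cyl}). It keeps the minimizers close to a circle, uniformly as the volume approaches an integer multiple of $|S^n|$.

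We do not determine $\V(P)$ when $M(P)$ is small or $P$ is not radial; see Section \ref{open}.

\section{Proof of Theorem \ref{trm2}}

Let $P$ be radial, non-constant and bounded from below. For a solution $u$ with polynomial part $P$ we write $\mu:=|S^n|^{-1}e^{nu}dx$ and $\beta:=\mu(\R^n)=V/|S^n|$. By Theorem A the density of $\mu$ decays exponentially, and for some $c\in\R$
\begin{equation}\label{rep}
u(x)=-2\int\log|x-y|\,d\mu(y)-P(x)+c.
\end{equation}
Replacing $u$ by $u(\lambda\,\cdot)+\log\lambda$ shows that $\V(P(\lambda\,\cdot))=\V(P)$ for $\lambda>0$.

\begin{lemma}\label{poho}
For every Lipschitz vector field $X$ on $\R^n$,
\begin{equation}\label{pohoX}
\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu(x)d\mu(y)=\int\Big(\frac1n\diver X-X\cdot\nabla P\Big)d\mu .
\end{equation}
In particular, with $M=M(P)$,
\begin{equation}\label{poho0}
\int(M+x\cdot\nabla P)\,d\mu=\beta(M+1-\beta),
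\end{equation}
and \eqref{bound} holds.
\end{lemma}

\begin{proof}
Integration by parts gives $\int X\cdot\nabla u\,d\mu=-\frac1n\int\diver X\,d\mu$. Inserting \eqref{rep} and symmetrizing the double integral we get \eqref{pohoX}. The choice $X(x)=x$ gives \eqref{poho0}, whose left-hand side is positive.
\end{proof}

We shall use Jensen's inequality as in \cite{BM}, in the following form. If $\nu$ is a measure and $\nu(B_s(x))\le\frac14$, then
\begin{equation}\label{jensen}
\exp\Big(2n\int\log^+\frac{s}{|x-y|}\,d\nu(y)\Big)\le1+4\int_{B_s(x)}\Big(\frac s{|x-y|}\Big)^{n/2}d\nu(y).
\end{equation}

\begin{lemma}\label{quant}
Let $M=M(P)>0$, and let $u_j$ be solutions with polynomial part $P$ and $\beta_j\to M+1$. Then $M$ is an integer, and $u_j$ is not radial for large $j$.
\end{lemma}

\begin{proof}
The polynomial $M+x\cdot\nabla P$ is non-negative, positive at the origin, and tends to infinity. By \eqref{poho0}, a subsequence of $\mu_j$ converges to a measure $\mu$ of mass $M+1$ carried by finitely many spheres centered at $0$. Also the second moments of $\mu_j$ are bounded. Hence the integral term in \eqref{rep} is bounded from below on $B_1$, and the constants $c_j$ are bounded from above.

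If $\mu(\{x_0\})<\frac14$, then $\mu_j(B_{2s}(x_0))<\frac14$ for some $s>0$ and all large $j$. By \eqref{rep} and \eqref{jensen}, $e^{nu_j}$ is bounded in $L^{3/2}(B_s(x_0))$. So $\mu$ is absolutely continuous on this ball, and therefore vanishes there. It follows that $\mu$ is a finite sum $\sum m_i\delta_{x_i}$ with $x_i\ne0$, which is not a limit of radial measures.

Apply \eqref{pohoX} to $\mu_j$ with a compactly supported smooth $X$ equal to $x-x_i$ near $x_i$ and to $0$ near the other atoms. In the limit $m_i^2=m_i$. Thus $M+1$ is the number of atoms.
\end{proof}

\subsection{The free energy}

From now on $P=Mp$, with $p$ as in Theorem \ref{trm2}, and $d:=\deg p$. After a dilation we can assume that $p'(1)=-1$, and that $R=1$ in \eqref{H} when this condition holds. We write $t=\log|x|$ and $\varphi(t):=p(e^t)$. Then $\varphi$ is a polynomial in $e^{2t}$ with positive leading coefficient, and $\varphi'\ge-1=\varphi'(0)$. Fix $T\in(0,1]$ and $\sigma\in(\frac12,1)$ such that
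\begin{equation}\label{sigma}
\varphi'<0\ \text{ on }[0,T],\qquad \sigma+\varphi'(T)>0 .
\end{equation}
In this section $C$ and $\delta$ denote positive constants depending only on $n$ and $p$.

Let $\mathcal P$ be the set of probability densities $f$ on $\R^n$ such that $f\log f$ and $|x|^df$ are integrable. For $\beta>0$ and $f\in\mathcal P$ set
$$H(f):=\int f\log f,\qquad I(f):=\iint\log|x-y|\,f(x)f(y),\qquad \bar t:=\int tf,$$
$$F(f):=\frac1nH(f)+\beta I(f)+\int Pf,\qquad v_f(x):=-2\beta\int\log|x-y|\,f(y)\,dy.$$
The symbol $H$ will also denote the entropy of densities on other spaces. By Young's inequality
\begin{equation}\label{young}
f(y)\log\frac1{|x-y|}\le\frac1{|x-y|}+f(y)\log^+f(y),
\end{equation}
these quantities are finite, and $-C_f\log(2+|x|)\le v_f\le C_f$.

\begin{lemma}\label{var}
\begin{itemize}
\item[(a)] If $f_j\in\mathcal P$ and $H(f_j)+\int|x|^df_j$ is bounded from above, then a subsequence converges weakly in $L^1$ to some $f\in\mathcal P$, and $F(f)\le\liminf F(f_j)$.
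\item[(b)] Let $\mathcal C\subset\mathcal P$ be convex and $f\in\mathcal C$. Assume that for each $\tilde f\in\mathcal C$ we have $F((1-s)f+s\tilde f)\ge F(f)$ for small $s>0$. Then $f$ minimizes on $\mathcal C$ the functional $L(\tilde f):=\frac1nH(\tilde f)+\int(P-v_f)\tilde f$.
\item[(c)] If $f\in\mathcal P$ and $f=e^{n(v_f-P+c)}$ for a constant $c$, then $\beta\in\V(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $H(f)\ge-\int|x|f-C$, the moments $\int|x|^df_j$ are bounded, and then so is $\int f_j|\log f_j|$. The Dunford-Pettis theorem gives the subsequence. The terms $H$ and $\int Pf$ are lower semicontinuous along it. By \eqref{young}, the contribution of $\{|x-y|<s\}$ to $I(f_j)$ is at most $Cs^{n-1}+\|f_j\log^+f_j\|_{L^1}\sup_y\int_{B_s(y)}f_j$ in absolute value. This tends to $0$ with $s$, uniformly in $j$. The moments control the contribution of large $|x|+|y|$. Hence $I(f_j)\to I(f)$.

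(b) As $H$ is convex and $I$ is quadratic, $F((1-s)f+s\tilde f)-F(f)\le s(L(\tilde f)-L(f))+O(s^2)$.

(c) The function $f$ is bounded and decays exponentially, so $v_f$ is smooth by bootstrapping. Then $u=\frac1n\log(\beta|S^n|f)$ has volume $\beta|S^n|$ and satisfies \eqref{rep}.
\end{proof}

We write $x=(z,x')\in\mathbb C\times\R^{n-2}$, with $z=|z|e^{i\theta}$. Recall that for $A_1\ge A_2\ge0$
\begin{equation}\label{circle}
\frac1{4\pi}\int_0^{2\pi}\log(A_1-A_2\cos\alpha)\,d\alpha=\log\frac{\sqrt{A_1+A_2}+\sqrt{A_1-A_2}}2 .
\end{equation}
This is strictly decreasing in $A_2$. It equals $\log\max\{|x|,|y|\}$ when $A_1=|x|^2+|y|^2$ and $A_2=2|x||y|$.

\subsection{Volumes far from the bound}

\begin{prop}\label{far}
If \eqref{H} holds and $M$ is large, then $(0,\sigma M]\subset\V(Mp)$.
\end{prop}

\begin{proof}
Fix $\beta\in(0,\sigma M]$. Let $\mathcal C$ be the set of $f\in\mathcal P$ which are invariant under $G=SO(2)\times O(n-2)$ and satisfy $f\le1/M$ on $B_1$.

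Given $x$, choose a $2$-plane of $\R^{n-2}$ containing $x'$. Let $\rho_\alpha\in G$ rotate both this plane and the $z$-plane by the angle $\alpha$. Then $|x-\rho_\alpha y|^2=|x|^2+|y|^2-A_2\cos(\alpha-\alpha_0)$ with $0\le A_2\le2|x||y|$. By \eqref{circle}, every $f\in\mathcal C$ satisfies
\begin{equation}\label{vfar}
v_f\le-2\beta\bar t,\qquad I(f)\ge\bar t,\qquad \beta\bar t\ge\beta\int_{B_1}tf\ge-C .
\end{equation}
Hence $F(f)\ge\frac1nH(f)+M\int pf-C$. By Lemma \ref{var}(a), $F$ has a minimizer $f$ in $\mathcal C$.

Let $\psi(t):=\beta t+M\varphi(t)$, and let $\psi_*=\psi(t_*)$ be its minimum on $[0,\infty)$. Since $\varphi'(0)=-1$ and $\sigma<1$,
\begin{equation}\label{psi}
\psi_*\le M\varphi(0)-\delta M .
\end{equation}
Consequently $1/C\le t_*\le C$. We test $F$ with the uniform density on the $\frac1M$-neighborhood of the circle $\{|z|=e^{t_*},\,x'=0\}$. Its entropy is $O(\log M)$, and by \eqref{circle} it has $I\le t_*+C/M$. Thus $F(f)\le\psi_*+C\log M$. It follows that $\int|x|^df\le C$ and $H(f)\ge-C$. Moreover \eqref{H} gives $\psi(t)\ge\psi_*+\beta t$ for $t<0$, so $\int\psi(t)f\ge\psi_*-C$.

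By Lemma \ref{var}(b) there is a constant $c$ such that
$$f=e^{n(v_f-P+c)}\ \text{ outside }B_1,\qquad f=\min\{1/M,\,e^{n(v_f-P+c)}\}\ \text{ in }B_1 .$$
Set $m:=\int_{B_1}f\le C/M$. By \eqref{vfar}, the integral of $(\frac1n\log f+P-v_f)f$ over $B_1$ is at least $-C$. Therefore
\begin{align*}
(1-m)c&\le\frac1nH(f)+\int Pf+2\beta I(f)+C=2F(f)-\frac1nH(f)-\int\psi(t)f+\beta\bar t+C\\
&\le\psi_*+\beta\bar t+C\log M .
\end{align*}
The last expression is $O(M)$, so the factor $1-m$ can be dropped after increasing $C$. On $B_1$ we have $P\ge M\varphi(0)$ by \eqref{H}. With \eqref{vfar} and \eqref{psi} we get
$$v_f-P+c\le-\delta M+C\log M\quad\text{in }B_1 .$$
For large $M$ the bound $1/M$ is thus not reached, and Lemma \ref{var}(c) applies.
\end{proof}

\subsection{Volumes close to the bound}

\begin{prop}\label{near}
There is $C_*>0$ such that the following holds for large $M$. Let $\beta\ge\sigma M$, and set
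$$k:=\lfloor\beta\rfloor+1,\qquad \ve:=1-\frac\beta k\in\Big(0,\frac1k\Big].$$
Assume that $\beta\le M+1-C_*\ve$, and that either \eqref{H} holds or $\ve\le e^{-C_*M}$. Then $\beta\in\V(Mp)$.
\end{prop}

We first fix some notation. Set $N:=n-1$ and
$$S(r):=\frac{\sinh r}r,\qquad g(\xi):=\log S(|\xi|)\quad(\xi\in\R^N),\qquad K(r,\vartheta):=\log(2\cosh r-2\cos\vartheta).$$
The function $g$ is convex and comparable to $\min\{|\xi|^2,|\xi|\}$.

The sharp logarithmic Hardy-Littlewood-Sobolev inequality \cite{Bec}, \cite{CL} states that
\begin{equation}\label{HLS}
\frac1nH(f)+I(f)\ge E_n:=\frac1nH(f_S)+I(f_S),\qquad f_S:=\frac1{|S^n|}\Big(\frac2{1+|x|^2}\Big)^n,
\end{equation}
for all probability densities on $\R^n$ with $f\log f$ and $f\log(1+|x|)$ integrable. For a probability density $h(\xi,\vartheta)$ on $\R^N\times S^1$, where $S^1=\R/2\pi\mathbb Z$, define
$$E(h):=\frac1nH(h)+\frac12\iint K(|\xi-\xi'|,\vartheta-\vartheta')\,h\,h,\qquad D(h):=\int g(\xi)\,h .$$
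The next lemma is proved in Section \ref{lemmas}.

\begin{lemma}\label{cyl}
Assume that $h\log h$ and $|\xi|h$ are integrable and that $\int\xi h=0$. Then
\begin{equation}\label{cyl1}
E(h)\ge E_n+\Big(\frac12-\frac2n\Big)D(h).
\end{equation}
Moreover, for $0<\lambda\le1$,
\begin{align}
H(h)&\ge-\frac N2\log\lambda-\frac{D(h)}\lambda-C,\label{cyl2}\\
\frac1nH(h)&\ge-\frac12\log\lambda-\frac1N\Big(\frac{D(h)}\lambda+E(h)\Big)-C.\label{cyl3}
\end{align}
\end{lemma}

We regard $(|z|,x')$ as a point of the upper half-space model of hyperbolic space $\mathbb H^N$. This identifies $\{z\ne0\}$ with $\mathbb H^N\times S^1$. If $x=(z,x')$ and $y=(w,y')$ have angles $\theta,\theta'$, and $\dist$ is the hyperbolic distance of their projections, then
\begin{equation}\label{hyp}
\log|x-y|=\frac12\log|z|+\frac12\log|w|+\frac12K(\dist,\theta-\theta'),\qquad dx=|z|^n\,d\mathrm{vol}_{\mathbb H^N}\,d\theta .
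\end{equation}
Define $\tau\ge0$ by $|z|=e^t/\cosh\tau$. With $\omega=x'/|x'|$, we use $\zeta:=(t,\tau\omega)\in\R^N$ as coordinates on $\mathbb H^N$. The hyperbolic metric is $\cosh^2\tau\,dt^2+d\tau^2+\sinh^2\tau\,d\omega^2$. Hence $\dist\ge|\zeta-\zeta'|$, and $dx=J\,d\zeta\,d\theta$ with
\begin{equation}\label{jac}
J=e^{nt}(\cosh\tau)^{1-n}S(\tau)^{n-3},\qquad nt-n\tau^2\le\log J\le nt .
\end{equation}

\medskip
\noindent\emph{Proof of Proposition \ref{near}.} Note that $k$ is comparable to $M$. Let $G_k=\mathbb Z_k\times O(n-2)$, where $\mathbb Z_k$ acts by rotations of the $z$-plane. The mean of $\zeta$ for a $G_k$-invariant density is $\bar\zeta=(\bar t,0)$. We minimize $F$ on
$$\mathcal A:=\Big\{f\in\mathcal P:\ f\text{ is $G_k$-invariant},\ \ 0\le\bar t\le T,\ \ \int|\zeta-\bar\zeta|^2f\le\frac\ve k\Big\}.$$
Set
$$\Psi(t):=(\beta-1)t+M\varphi(t),\qquad \Theta:=E_n+\frac Nn\log k-\frac\ve2\log\ve .$$

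\medskip
\noindent\emph{Step 1: Lower bound.} For $f\in\mathcal A$, let $h$ be the density of the image of $f\,dx$ under the $k$-to-one map $x\mapsto(\xi,\vartheta)=(k(\zeta-\bar\zeta),k\theta)$. Then $h=k^{-N}Jf$, so that
\begin{equation}\label{ent}
H(f)=H(h)+N\log k-\int f\log J\ge H(h)+N\log k-n\bar t .
\end{equation}
We average \eqref{hyp} over $\mathbb Z_k$, using the identity $\sum_{j=0}^{k-1}K(r,\theta+\frac{2\pi j}k)=K(kr,k\theta)$. Since $K$ is increasing in $r$ and $\log|z|\ge t-\tau^2/2$, we find
$$\beta I(f)\ge\beta\bar t-\frac\ve2+\frac{1-\ve}2\iint K(|\xi-\xi'|,\vartheta-\vartheta')\,h\,h .$$
Fix $C_0$ such that $\varphi''\ge2-2C_0$ on $\R$, and define
$$\Gamma(t):=\varphi(t)-\varphi(\bar t)-\varphi'(\bar t)(t-\bar t)+C_0(t-\bar t)^2 .$$
Then $\Gamma(t)\ge(t-\bar t)^2$ everywhere, and $\Gamma(t)\ge\delta e^{dt}$ for $t\ge C$. The constraint in $\mathcal A$ gives
\begin{equation}\label{pot}
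\int Pf\ge M\varphi(\bar t)+M\int\Gamma f-C\ve .
\end{equation}
Adding these estimates,
\begin{equation}\label{low0}
F(f)\ge\frac Nn\log k+\Psi(\bar t)+(1-\ve)E(h)+\frac\ve nH(h)+M\int\Gamma f-C\ve .
\end{equation}
Now apply \eqref{cyl3} with $\lambda=10\ve$, and then \eqref{cyl1}. We have $\frac12-\frac2n\ge\frac1{10}$ and $N\ge4$, and $1-\ve-\frac\ve N\ge\frac12$ for large $M$. Therefore
\begin{equation}\label{low}
F(f)\ge\Theta+\Psi(\bar t)+\frac1{40}D(h)+M\int\Gamma f-C\ve .
\end{equation}

\medskip
\noindent\emph{Step 2: Upper bound.} We claim that for each $s\in[0,T]$ there is $f\in\mathcal A$ with $\bar t=s$ and
\begin{equation}\label{up}
F(f)\le\Theta+\Psi(s)+C\ve .
\end{equation}
Let $\hat f$ be the normalized restriction of $f_S$ to the ball of radius $\ve^{-1/2}$. Its second moment and $I(\hat f)$ are bounded, and
$$\frac1nH(\hat f)+I(\hat f)=E_n+O(\ve^{n/2}\log\ve)=E_n+O(\ve).$$
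For $R\in[\frac12,3]$ put $r=R\sqrt\ve/k$ and $x_j=(Re^{2\pi ij/k},0)$, and define
$$f:=\frac1k\sum_{j=0}^{k-1}\hat f_j,\qquad \hat f_j(x):=r^{-n}\hat f\Big(\frac{x-x_j}r\Big).$$
The density $\hat f_j$ is supported in $\overline{B_{R/k}(x_j)}$, while $|x_0-x_j|\ge4R\min\{j,k-j\}/k$. The first moments of $\hat f$ vanish and $\prod_{j\ne0}|x_0-x_j|=kR^{k-1}$. So Taylor's formula gives
$$\sum_{j\neq0}\iint\log|x-y|\,\hat f_0\hat f_j=\log(kR^{k-1})+O\Big(\sum_{j\ne0}\frac{r^2}{|x_0-x_j|^2}\Big)=\log(kR^{k-1})+O(\ve).$$
In the same way $\int Pf=Mp(R)+O(\ve/k)$, $\int|\zeta-\bar\zeta|^2f=O(\ve/k^2)$, and $\bar t-\log R=O(\ve/k^2)$. The last difference does not depend on $R$, so we can choose $R$ with $\bar t=s$. Then $f\in\mathcal A$ for large $M$, and
\begin{align*}
F(f)&=\frac{H(\hat f)-\log k}n-\log r+(1-\ve)\big(I(\hat f)+\log r+\log(kR^{k-1})\big)+Mp(R)+O(\ve)\\
&=\Theta+\Psi(\log R)+O(\ve).
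\end{align*}
Since $\Psi(\log R)=\Psi(s)+O(\ve)$, the claim follows.

\medskip
\noindent\emph{Step 3: The minimizer.} For fixed $M$ and $\beta$, \eqref{low0} and \eqref{cyl1} bound $H(h)$ and $\int\Gamma f$ from above along a minimizing sequence. By \eqref{jac} and \eqref{ent}, Lemma \ref{var}(a) applies. The bound on $\int|\zeta-\bar\zeta|^2f$ makes $\bar t$ converge, and this bound passes to the limit. So $F$ has a minimizer $f\in\mathcal A$, which we now fix. Comparing \eqref{low} with \eqref{up} for $s=\bar t$ we obtain
\begin{equation}\label{key}
D(h)+M\int\Gamma f\le C\ve,\qquad F(f)\le\Psi(\bar t)+C\log k .
\end{equation}

We next show that $0<\bar t<T$. The dilated density $f_s(x)=e^{-ns}f(e^{-s}x)$ has mean $\bar t+s$ and the same value of $\int|\zeta-\bar\zeta|^2f$. We have
$$|\varphi'(t)-\varphi'(\bar t)-\varphi''(\bar t)(t-\bar t)|\le C\,\Gamma(t)\quad\text{for all }t\in\R,$$
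so \eqref{key} gives
$$\frac d{ds}\Big|_{s=0}F(f_s)=\beta-1+M\int\varphi'(t)f=\Psi'(\bar t)+O(\ve).$$
Now $\Psi'(0)=\beta-1-M\le-C_*\ve$, and $\Psi'(T)\ge\delta M-1$ by \eqref{sigma}. If $C_*$ and $M$ are large, both $\bar t=0$ and $\bar t=T$ contradict minimality.

\medskip
\noindent\emph{Step 4: The Euler-Lagrange equation.} Write $v=v_f$ and $W=|\zeta-\bar\zeta|^2$, with $W=\infty$ on $\{z=0\}$. Let $\mathcal C$ be the set of $G_k$-invariant $\tilde f\in\mathcal P$ with $\int W\tilde f\le\ve/k$. The second moment of a density is smallest around its own mean, and $0<\bar t<T$. Hence $(1-s)f+s\tilde f\in\mathcal A$ for $\tilde f\in\mathcal C$ and small $s>0$. By Lemma \ref{var}(b), $f$ minimizes $L$ on $\mathcal C$.

For $\gamma\ge0$, the unique minimizer of $L(\tilde f)+\gamma\int W\tilde f$ on $\mathcal P$ is the normalization of $e^{n(v-P-\gamma W)}$. The mean of $W$ for this density is continuous in $\gamma$ and tends to $0$ as $\gamma\to\infty$. It follows that for some $\gamma\ge0$ and $c\in\R$
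$$f=e^{n(v-P-\gamma W+c)},\qquad\text{with }\gamma=0\ \text{ if }\int Wf<\frac\ve k .$$
By Lemma \ref{var}(c), it only remains to prove that $\int Wf<\ve/k$.

Set $c_0:=c-\gamma\int Wf$. Then
\begin{equation}\label{ptw}
f\le e^{n(v-P+c_0)}\quad\text{where }W\ge\ve/k .
\end{equation}
Integrating $\log f$ against $f$ gives $c_0=2F(f)-\frac1nH(f)-\int Pf$. By \eqref{key} and \eqref{cyl2} with $\lambda=\ve$ we have $H(h)\ge-\frac N2\log\ve-C$. With \eqref{ent}, \eqref{pot} and \eqref{key} we conclude that
\begin{equation}\label{c0}
c_0\le2\beta\bar t+M\varphi(\bar t)+\frac N{2n}\log\ve+C\log k .
\end{equation}

\medskip
\noindent\emph{Step 5: Conclusion.} Let $\eta\in(0,1)$. On $\{W<\eta^2\}$ we have $k^2W=|\xi|^2\le C(1+k\eta)g(\xi)$. By \eqref{key},
\begin{equation}\label{core}
\int_{\{W<\eta^2\}}Wf\le C\Big(\frac1k+\eta\Big)\frac\ve k<\frac\ve{2k},
\end{equation}
provided we fix $\eta=\eta(n,p)$ small and take $M$ large.

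It remains to estimate $f$ on $\Omega:=\{W\ge\eta^2\}$. Put $R=e^{\bar t}$, and define
$$U:=\{W<\eta^2/4\},\qquad \ell(x):=\frac1{2\pi}\int_0^{2\pi}\log|x-(Re^{i\alpha},0)|\,d\alpha .$$
By \eqref{circle}, $\ell$ is continuous and $\ell(x)\ge\max\{t,\bar t\}$, with strict inequality if $x'\ne0$. The measure $\nu:=\beta f\,dx$ restricted to $\R^n\setminus U$ has mass $m\le4\ve/\eta^2\le\frac14$ for large $M$.

For $x\in\Omega$ the function $y\mapsto\log|x-y|$ is Lipschitz on $U$, with a constant independent of $x$. We replace $y\in U$, with angle $\theta$, by $(Re^{i\theta},0)$. Then we replace the average over $\mathbb Z_k$ by the average over the circle. Since $\int\sqrt W f\le1/k$, each replacement changes $\int_U\log|x-y|f(y)\,dy$ by at most $C/k$. Therefore
$$v(x)\le-2(\beta-m)\ell(x)+2\int\log^+\frac1{|x-y|}\,d\nu(y)+C,\qquad x\in\Omega .$$
Combining this with \eqref{ptw}, \eqref{c0} and \eqref{jensen}, and using $\beta\ge\sigma M$, we get for $x\in\Omega$
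\begin{equation}\label{tail}
f(x)\le k^C\ve^{N/2}(e+|x|)^{n/2}e^{-nM\Phi(x)}\Big(1+4\int_{B_1(x)}\frac{d\nu(y)}{|x-y|^{n/2}}\Big),
\end{equation}
where
$$\Phi(x):=2\sigma(\ell(x)-\bar t)+p(x)-p(R)\ge|x|-C .$$
The function $W$ has only logarithmic singularities and logarithmic growth. By H\"older's inequality, $\int W(x)(e+|x|)^{n/2}e^{-|x|}(1+|x-y|^{-n/2})\,dx$ is bounded uniformly in $y$. As $N\ge4$, \eqref{tail} yields $\int_\Omega Wf\le e^{CM}\ve^2$. This is less than $\ve/2k$ if $\ve\le e^{-C_*M}$ and $C_*$ is large.

Assume instead \eqref{H}. Then $\Phi>0$ outside the circle $\{W=0\}$:
\begin{itemize}
\item if $|x|<R$, then $p(x)>p(R)$ by \eqref{H} and \eqref{sigma};
\item if $|x|>R$, then $\Phi(x)\ge(2\sigma-1)(t-\bar t)>0$, because $\varphi'\ge-1$;
\item if $|x|=R$ and $x'\ne0$, then $\ell(x)>\bar t$.
\end{itemize}
By compactness $\Phi\ge\delta(1+|x|)$ on $\Omega$, uniformly for $\bar t\in[0,T]$. Now \eqref{tail} gives $\int_\Omega Wf\le k^Ce^{-\delta M}\ve^2<\ve/2k$ for large $M$.

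In both cases \eqref{core} implies $\int Wf<\ve/k$.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{trm2} (completed).} Let $M$ be large and $\sigma M\le\beta<\lfloor M\rfloor+1$. Then $k\le M+1$, so
$$M+1-\beta\ge k-\beta=k\ve\ge C_*\ve .$$
If $\beta$ is close enough to $\lfloor M\rfloor+1$, then also $\ve\le e^{-C_*M}$, and $\beta\in\V(Mp)$ by Proposition \ref{near}. Together with Lemmas \ref{poho} and \ref{quant} this proves (i).

Under \eqref{H}, Proposition \ref{near} applies to all $\beta\in[\sigma M,\lfloor M\rfloor+1)$. Since $\ve\le1/(\sigma M)$, it also applies for $\sigma M\le\beta\le M+1-C_*/(\sigma M)$. Proposition \ref{far} covers $\beta\le\sigma M$, and (ii) follows.\hfill$\square$

\subsection{Two inequalities}\label{lemmas}

The proof of Lemma \ref{cyl} rests on the following comparison of moments.

\begin{lemma}\label{mom}
If $h$ is a probability measure on $\R^N$ with finite first moment and mean zero, then
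$$\int g(\xi)\,dh(\xi)\le2\iint g\Big(\frac{\xi-\xi'}2\Big)dh(\xi)\,dh(\xi').$$
\end{lemma}

\begin{proof}
The function $(\log S)'(r)=\coth r-1/r$ is increasing on $[0,\infty)$ and vanishes at $0$. It is concave, by the classical inequality $\cosh r\le S(r)^3$. The same three properties then hold for
$$q(r):=\frac{\log S(r)}r=\int_0^1(\log S)'(sr)\,ds .$$
Let $Y(\xi):=q(|\xi|)\,\xi/|\xi|$. We claim that
\begin{equation}\label{Y}
|Y(\xi)-Y(\xi')|\le2q\Big(\frac{|\xi-\xi'|}2\Big).
\end{equation}
For fixed $|\xi|$ and $|\xi'|$, both $|Y(\xi)-Y(\xi')|^2$ and $|\xi-\xi'|^2$ are affine in the cosine of the angle between $\xi$ and $\xi'$. The function $s\mapsto q(\sqrt s)^2$ is concave, because its derivative $q'(r)q(r)/r$, with $r=\sqrt s$, is non-increasing. So it is enough to check \eqref{Y} for the angles $0$ and $\pi$. There it reads
$$|q(r)-q(r')|\le2q\Big(\frac{|r-r'|}2\Big),\qquad q(r)+q(r')\le2q\Big(\frac{r+r'}2\Big),$$
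and both inequalities follow from concavity and $q(0)=0$. Since $h$ has mean zero,
$$2\int g\,dh=\iint(Y(\xi)-Y(\xi'))\cdot(\xi-\xi')\,dh\,dh\le4\iint g\Big(\frac{\xi-\xi'}2\Big)dh\,dh .$$
\end{proof}

\noindent\emph{Proof of Lemma \ref{cyl}.} Map $\R^N$ onto $\mathbb H^N$ by the exponential map at some point. Its Jacobian is $S(|\xi|)^{n-2}$. This transports $h$ to a density on $\mathbb H^N\times S^1\subset\R^n$, whose logarithmic moments are controlled by $\int|\xi|h$. We apply \eqref{HLS} to this density. By \eqref{hyp} the terms containing $\log|z|$ cancel, and we get
\begin{equation}\label{transp}
E_n\le\frac1nH(h)-\frac{n-2}nD(h)+\frac12\iint K(\dist,\vartheta-\vartheta')\,h\,h,
\end{equation}
where $\dist$ is the distance between the images of $\xi$ and $\xi'$.

Let $r=|\xi|$ and $r'=|\xi'|$, and let $\alpha$ be the angle between $\xi$ and $\xi'$. The convexity of $\log S$ gives $S(\frac{r-r'}2)^2\le S(r)S(r')$. By the hyperbolic law of cosines,
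$$4\sinh^2\frac{\dist}2=4\sinh^2\frac{r-r'}2+4\sinh r\sinh r'\sin^2\frac\alpha2\le S(r)S(r')|\xi-\xi'|^2 .$$
The right-hand side equals $4e^\Lambda\sinh^2\frac{|\xi-\xi'|}2$, where
$$\Lambda:=g(\xi)+g(\xi')-2g\Big(\frac{\xi-\xi'}2\Big)\ge0 .$$
Since $e^{K(r,\vartheta)}=4\sinh^2\frac r2+4\sin^2\frac\vartheta2$, it follows that $K(\dist,\vartheta)\le K(|\xi-\xi'|,\vartheta)+\Lambda$. By Lemma \ref{mom}, $\frac12\iint\Lambda\,h\,h\le\frac12D(h)$. Inserting this in \eqref{transp} proves \eqref{cyl1}.

Let $h_1$ be the marginal of $h$ on $S^1$. The relative entropy of $h$ with respect to the normalization of $e^{-g(\xi)/\lambda}h_1(\vartheta)$ is non-negative, and $\int e^{-g/\lambda}d\xi\le C\lambda^{N/2}$ for $\lambda\le1$. Hence
$$H(h)\ge H(h_1)-\frac N2\log\lambda-\frac{D(h)}\lambda-C .$$
As $H(h_1)\ge-\log2\pi$, this gives \eqref{cyl2}. Finally, the logarithmic Hardy-Littlewood-Sobolev inequality on the circle \cite{Bec}, \cite{CL} says that
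$$H(h_1)+\frac12\iint K(0,\vartheta-\vartheta')\,h_1h_1\ge-\log2\pi .$$
Since $K$ is increasing in $r$, we deduce $H(h_1)\ge\frac1nH(h)-E(h)-\log2\pi$, and \eqref{cyl3} follows.\hfill$\square$

\section{Proof of Theorems \ref{trm1} and \ref{trm3}}

\noindent\emph{Proof of Theorem \ref{trm1}.} With $\lambda^2=b/4a$ we have $P(\lambda x)=Mp(x)$, where $p=\frac14|x|^4-|x|^2$. Since $1+x\cdot\nabla p=(|x|^2-1)^2$, we have $M(p)=1$. Condition \eqref{H} holds with $R=1$, because $p$ decreases on $[0,1]$. Now apply Theorem \ref{trm2} and \eqref{bound}.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{trm3}.} We have
\begin{equation}\label{pA}
1+x\cdot\nabla p_A=(|x|^2-1)^2(1+A|x|^2),\qquad p_A\ge\frac A8|x|^2-1 .
\end{equation}
Thus $M(p_A)=1$, and the value of the supremum is given by Theorem \ref{trm2}(i). Suppose that $u$ is a solution with $P=Mp_A$ and $M+\frac78\le\beta\le M+1-M^{-2}$. In this proof the constants depend only on $n$, and $M$ is large compared with $A$. By \eqref{poho0} and \eqref{pA},
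$$\int(|x|^2-1)^2(1+A|x|^2)\,d\mu\le\frac2{15}.$$
Consequently
\begin{equation}\label{gap1}
\mu\Big(\Big\{|x|\le\frac12\Big\}\cup\{|x|\ge2\}\Big)<\frac14,\qquad\int|\nabla P|\,d\mu\le CM^2,\qquad\int\log(1+|x|)\,d\mu\le CM .
\end{equation}

\medskip
\noindent\emph{Step 1: The mass of balls.} Let $X(x)$ be the nearest point to $x-x_0$ in $\overline{B_r}$. This field is monotone, so the kernel in \eqref{pohoX} is non-negative. The kernel equals $1$ on $B_r(x_0)\times B_r(x_0)$. Therefore
$$\mu(B_r(x_0))^2\le\int\min\Big\{1,\frac r{|x-x_0|}\Big\}d\mu+CM^2r=r\int_r^\infty\frac{\mu(B_\rho(x_0))}{\rho^2}\,d\rho+CM^2r .$$
Let $C_1$ be the smallest number such that
\begin{equation}\label{growth}
\mu(B_r(x_0))\le C_1(1+M\sqrt r)\quad\text{for all }x_0\in\R^n,\ r>0 .
\end{equation}
The previous inequality gives $C_1^2\le2C_1+C$, hence $C_1\le C$.

\medskip
\noindent\emph{Step 2: Concentration.} Set $s:=e^{-M}$. On $B_{1/M}$ we have $P\le1$, and the integral term in \eqref{rep} is at least $-CM$. Since $\mu(B_{1/M})\le M+1$, we get $c\le CM$. By \eqref{growth}, $\int_s^1\mu(B_r(x))\frac{dr}r\le CM$. So \eqref{rep} and \eqref{pA} give
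$$u(x)\le M\Big(C-\frac A8|x|^2\Big)+2\int\log^+\frac s{|x-y|}\,d\mu(y).$$
Call $x$ \emph{heavy} if $\mu(B_s(x))\ge\frac14$. We now fix $A=A(n)$ large. By \eqref{jensen} and Fubini's theorem, the non-heavy points of $\{|x|\ge\frac14\}$ have total mass at most $e^{-M}$.

Choose a maximal family of heavy points $x_i$ such that the balls $B_s(x_i)$ are disjoint. It has at most $4\beta$ elements, and $|x_i|\ge\frac13$ by \eqref{gap1}. The set $Z:=\bigcup_iB_{2s}(x_i)$ contains all heavy points. Hence
\begin{equation}\label{gap2}
\mu\Big(\Big\{|x|\ge\frac14\Big\}\setminus Z\Big)\le e^{-M},\qquad M+\frac12\le\mu(Z)\le M+1-\frac1{M^2}.
\end{equation}

\medskip
\noindent\emph{Step 3: Quantization.} Put $r_l:=sM^{5l}$. By \eqref{growth}, at most $8C_1$ of the points $x_j$ lie within distance $\frac12M^{-2}$ of a given $x_i$. So there is an integer $l=l(i)\in[1,C]$ such that no $x_j$ satisfies $r_l\le|x_j-x_i|<r_{l+1}$. Define
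$$J_i:=\{j:|x_j-x_i|<r_l\},\qquad Z_i:=\bigcup_{j\in J_i}B_{2s}(x_j),\qquad m_i:=\mu(Z_i)\in\Big[\frac14,2C_1\Big].$$
We use \eqref{pohoX} with $X=(x-x_i)\chi(|x-x_i|/r_l)$, where $\chi$ is a fixed smooth function with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. The kernel is bounded, and it equals $1$ on $Z_i\times Z_i$. If $y\notin B_{r_{l+1}/2}(x_i)$, it is $O(M^{-5})$ for $x\in Z_i$, and it vanishes for $x\notin B_{r_{l+1}/2}(x_i)$. The remaining set $B_{r_{l+1}/2}(x_i)\setminus Z_i$ has mass at most $e^{-M}$ by \eqref{gap2}. Using also \eqref{gap1}, we get $m_i^2=m_i+O(M^{-4})$, that is,
$$m_i=1+O(M^{-4}).$$

If $J_i\cap J_{i'}\neq\emptyset$ and $l(i)\le l(i')$, then all $x_j$ with $j\in J_i$ lie within distance $3r_{l(i')}$ of $x_{i'}$, and so $J_i\subset J_{i'}$. Thus the maximal sets $J_i$ partition the set of indices, and the corresponding sets $Z_i$ partition $Z$. There are $O(M)$ of them, so $\mu(Z)$ is within $O(M^{-3})$ of an integer. This contradicts \eqref{gap2}.\hfill$\square$

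\section{Applications and open questions}\label{open}

\paragraph{Non-radial solutions}
The solutions of Proposition \ref{near} satisfy $\int\tau^2f\le k^{-2}$. For radial densities this integral is a positive constant depending only on $n$. Taking $M=\lfloor\beta\rfloor$ and $p=\frac14|x|^4-|x|^2$, we obtain non-radial solutions of \eqref{eq0}-\eqref{area} for every $n\ge5$ and every large $V$, even with a radial polynomial part. The existence of non-radial solutions with $V\ge|S^n|$ was conjectured in \cite{mar2}. By Lemma \ref{quant}, the equality $\V(P)=(0,M+1)$ of Theorem \ref{trm1} fails in the class of radial solutions.

\paragraph{Small values of $M$}
We have not estimated $M_0$. What is the set of positive integers $M$ for which $\V(M(\frac14|x|^4-|x|^2))=(0,M+1)$? For large non-integer $M$, Theorem \ref{trm1} also leaves open the structure of $\V(P)$ in an interval of length $C/M$ below $M+1$.

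\paragraph{Other polynomials}
The gap in Theorem \ref{trm3} lies within distance $1$ of the Pohozaev bound. Is it true that, for every $p$ as in Theorem \ref{trm2} and large $M$, the set $\V(Mp)$ contains $(0,M-C)$? For non-radial $P$ the identity \eqref{pohoX} gives other obstructions besides the one coming from dilations, and we do not know what should replace $M(P)$.

\begin{thebibliography}{JMMX}
\small
\bibitem[Bec]{Bec} \textsc{W. Beckner}, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213-242.
\bibitem[BM]{BM} \textsc{H. Br\'ezis, F. Merle}, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223-1253.
\bibitem[CL]{CL} \textsc{E. Carlen, M. Loss}, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90-104.
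\bibitem[CC]{CC} \textsc{S-Y. A. Chang, W. Chen}, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dynam. Systems \textbf{7} (2001), 275-281.
\bibitem[dPF]{dPF} \textsc{M. del Pino, P. Felmer}, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. \textbf{4} (1996), 121-137.
\bibitem[HY]{HY} \textsc{X. Huang, D. Ye}, \emph{Conformal metrics in $\R^{2m}$ with constant $Q$-curvature and arbitrary volume}, Calc. Var. \textbf{54} (2015), 3373-3384.
\bibitem[Hy1]{Hy1} \textsc{A. Hyder}, \emph{Existence of entire solutions to a fractional Liouville equation in $\R^n$}, Rend. Lincei Mat. Appl. \textbf{27} (2016), 1-14.
\bibitem[Hy2]{Hy2} \textsc{A. Hyder}, \emph{Conformally Euclidean metrics on $\R^n$ with arbitrary total $Q$-curvature}, Anal. PDE \textbf{10} (2017), 635-652.
\bibitem[Hy3]{Hy3} \textsc{A. Hyder}, \emph{Structure of conformal metrics on $\R^n$ with constant $Q$-curvature}, Differential Integral Equations \textbf{32} (2019), 423-454.
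\bibitem[HM]{HM} \textsc{A. Hyder, L. Martinazzi}, \emph{Conformal metrics on $\R^{2m}$ with constant $Q$-curvature, prescribed volume and asymptotic behavior}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 283-299.
\bibitem[JMMX]{JMMX} \textsc{T. Jin, A. Maalaoui, L. Martinazzi, J. Xiong}, \emph{Existence and asymptotics for solutions of a non-local $Q$-curvature equation in dimension three}, Calc. Var. \textbf{52} (2015), 469-488.
\bibitem[Kie]{Kie} \textsc{M. K.-H. Kiessling}, \emph{Statistical mechanics approach to some problems in conformal geometry}, Physica A \textbf{279} (2000), 353-368.
\bibitem[Lin]{Lin} \textsc{C-S. Lin}, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998), 206-231.
\bibitem[Mar1]{mar1} \textsc{L. Martinazzi}, \emph{Classification of solutions to the higher order Liouville's equation on $\R^{2m}$}, Math. Z. \textbf{263} (2009), 307-329.
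\bibitem[Mar2]{mar2} \textsc{L. Martinazzi}, \emph{Conformal metrics on $\R^{2m}$ with constant $Q$-curvature and large volume}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 969-982.
\bibitem[WYa]{WYan} \textsc{J. Wei, S. Yan}, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $S^N$}, J. Funct. Anal. \textbf{258} (2010), 3048-3081.
\bibitem[WYe]{WY} \textsc{J. Wei, D. Ye}, \emph{Nonradial solutions for a conformally invariant fourth order equation in $\R^4$}, Calc. Var. \textbf{32} (2008), 373-386.
\bibitem[Xu]{Xu} \textsc{X. Xu}, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. \textbf{222} (2005), 1-28.
\end{thebibliography}
\end{document}
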